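\documentclass[10pt]{article}
\usepackage[left=28mm,right=28mm,top=35mm,bottom=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\pdim}{\operatorname{pdim}}
\newcommand{\depth}{\operatorname{depth}}
\newcommand{\height}{\operatorname{ht}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\m}{\text{-}\mathrm{mod}}
\newcommand{\proj}{\text{-}\mathrm{proj}}
\newcommand{\pri}{\mathfrak{p}}
\newcommand{\mi}{\mathfrak{m}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\FD}{\mathcal{F}(\tilde{\Delta})}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[subsection]
\newtheorem{Prop}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
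\newtheorem*{thmintroduction}{Theorem}
\theoremstyle{definition}
\newtheorem{Def}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}

\title{On Schur functors, an augmented complex and the height one criterion for faithful covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A theorem of Cruz says that a $0$-faithful cover over a regular local ring is $(i+1)$-faithful exactly when it is $(i+1)$-faithful over the quotient field and $i$-faithful modulo every prime ideal of height one. We give a short self-contained proof. The unit of the Schur functor is made the first differential of a complex of projective modules over the ground ring. The theorem then follows from one long exact sequence and factorisation into primes. The hypothesis of $0$-faithfulness is not needed, and the ground ring can be any Noetherian unique factorisation domain.

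The same complex gives short proofs of Cruz's bound on the Hemmer--Nakano dimension by the number of simple modules, in a sharper form, and of his values for integral Schur algebras. It also shows that two further statements of his paper, on primes of larger height and on deformations of the category $\mathcal{O}$, need correction.
\end{abstract}

\tableofcontents

\section{Introduction}

Many algebras of infinite global dimension are best understood as endomorphism algebras of projective modules over quasi-hereditary algebras. Rouquier's theory of covers \cite{Ro} measures how much homological information survives this passage. This paper is about how the answer depends on the ground ring.

\paragraph*{General setup} Let $A$ be a split quasi-hereditary algebra over a commutative Noetherian ring $R$, let $P$ be a finitely generated projective $A$-module, and put $B=\End_A(P)^{op}$. The pair $(A,P)$ is an $i$-faithful cover of $B$ if the Schur functor $F=\Hom_A(P,-)$ preserves $\Ext^0,\dots,\Ext^i$ between modules filtered by standard modules. The largest such $i$ is the Hemmer--Nakano dimension \cite{FK}.

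\paragraph*{Examples in this setup} For the Schur algebra, as a cover of the group algebra of $S_d$ in characteristic $0<p\leq d$, this dimension is $p-3$ \cite{HN,FK}. For Soergel's functor on a non-semisimple block of the category $\mathcal{O}$ it is $-1$: the functor is faithful, but not full, on modules with a Verma flag.

\paragraph*{Integral setup} Rouquier observed that deforming a $0$-faithful cover to a generically semisimple one makes it $1$-faithful \cite[Proposition 4.42]{Ro}. Rouquier, Shan, Varagnolo and Vasserot \cite{RSVV} obtained $1$-faithfulness from $0$-faithfulness in codimension one, and Losev \cite[Proposition 3.1]{Lo} proved a version one degree lower over $\mathbb{C}[[y,z]]$. The introduction of \cite{LNX} compares these methods with a direct approach over fields. A criterion in all degrees, with no semisimplicity assumption, is the main theorem of Cruz's paper \cite{Cr}. It is the first theorem of the introduction there, and it is assembled from Theorem 5.1.1, Proposition 5.0.4 and the height one case of Corollary 5.0.8. We know of no other proof of it.

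\paragraph*{Contributions} We give a simpler proof of that criterion, in the following stronger form.

\begin{thmintroduction}[Theorem \ref{main} for faithful covers]
Let $R$ be a Noetherian unique factorisation domain, for instance a regular local ring. Let $K$ be its quotient field and let $i\geq0$. Then $(A,P)$ is an $(i+1)$-faithful cover of $B$ if and only if
\begin{enumerate}[(i)]
\item its base change to $K$ is $(i+1)$-faithful, and
\item its base change to $R/\pri$ is $i$-faithful for every prime ideal $\pri$ of height one.
\end{enumerate}
\end{thmintroduction}

In \cite{Cr} the ring is regular local and $(A,P)$ is assumed to be $0$-faithful. The result is proved there for every well behaved resolving subcategory in place of the standardly filtered modules, and Theorem \ref{main} includes this generality.

\paragraph*{Applications} Our method also shortens two other results of \cite{Cr}. Over a field, if $F$ is not an equivalence, the Hemmer--Nakano dimension is at most the number of simple $B$-modules minus two (Theorem \ref{bound}). This improves \cite[Theorem 4.1.1]{Cr} by one. The values for Schur algebras over regular local rings follow in a few lines from the values over fields (Theorem \ref{schur}).

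\paragraph*{Two corrections} Corollary 5.0.8 of \cite{Cr} is stated for primes $\pri$ of any height. Its bound holds when $R/\pri$ is Cohen--Macaulay (Proposition \ref{quotient}), but fails in general (Example \ref{example}). The third theorem of the introduction of \cite{Cr} asserts that certain deformations of Soergel's functor are $(s-1)$-faithful. This fails for $s\geq2$ (Subsection \ref{secO}). Neither point affects the theorem above.

\paragraph*{Strategy} The proof in \cite{Cr} uses a Grothendieck spectral sequence to reduce to the groups $\Ext^j_B(FA,FM)$. It then applies the universal coefficient theorem to the complex $\Hom_B(Q_\bullet,FM)$, where $Q_\bullet$ is a projective resolution of $FA$. That complex does not detect whether $F$ is full or faithful. So the lowest degrees are handled separately, in both directions of the theorem, by diagrams comparing the units of several adjunctions.

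We keep Cruz's complex, and the idea of reducing modulo one element, which goes back to Rouquier. We make two changes. First, we put $M$ itself in degree $-1$. Being $i$-faithful then means being exact in degrees at most $i$, and all degrees are treated at once. Second, we test torsion on prime elements. The proof consists of two short lemmas and one exact sequence, and it uses no result of \cite{Cr}.

\paragraph*{Structure of the paper} Section \ref{secprelim} fixes the notation. Section \ref{secmain} contains the whole proof of the main theorem. Section \ref{secheight} treats primes of larger height, and Section \ref{secapp} contains the applications. The main theorem does not depend on the last two sections.

\section{Preliminaries}\label{secprelim}

Throughout, $R$ is a commutative Noetherian ring and $A$ is an $R$-algebra that is finitely generated and projective over $R$. We write $A\m$ for the finitely generated $A$-modules and $A\proj$ for the projective ones among them. We fix $P\in A\proj$ and put
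\[
B=\End_A(P)^{op},\qquad F=\Hom_A(P,-)\colon A\m\to B\m .
\]
The letter $S$ denotes a commutative Noetherian $R$-algebra, and $X_S$ means $S\otimes_RX$.

\subsection{Some basic facts}

Let $E$ be an $R$-algebra, $Q\in E\proj$ and $N$ an $E$-module. Then $\Hom_E(Q,N)$ is an $R$-summand of a finite power of $N$, and the natural map
\begin{equation}\label{hom}
\Hom_E(Q,N)_S\longrightarrow\Hom_{E_S}(Q_S,N_S)
\end{equation}
is bijective. Both statements are clear for $Q=E$ and pass to finite sums and summands. In particular, $B=FP$ and $FA$ lie in $R\proj$. Moreover $B_S=\End_{A_S}(P_S)^{op}$ and $(FM)_S=F_S(M_S)$, where $F_S=\Hom_{A_S}(P_S,-)$.

Regular local rings are unique factorisation domains. In such a domain the prime ideals of height one are the ideals $Rx$ with $x$ a prime element \cite[Theorems 20.1 and 20.3]{Ma}.

\subsection{Covers}

Fix a class $\cA\subset A\m\cap R\proj$ that contains $A$. Let $\cA_S$ be the closure of $\{M_S\colon M\in\cA\}$ under extensions and direct summands. For the well behaved resolving subcategories of \cite[Definition 5.0.1]{Cr}, this is by definition the subcategory used over $S$.

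Since $F$ is exact, it induces maps
\[
\varphi^j_{X,M}\colon\Ext^j_A(X,M)\to\Ext^j_B(FX,FM)
\]
which are natural and commute with connecting homomorphisms.

\begin{Def}
Let $i\geq0$. The pair $(A,P)$ is an \textbf{$i$-$\cA$ cover} of $B$ if $\varphi^j_{X,M}$ is bijective for all $X,M\in\cA$ and $0\leq j\leq i$. The supremum of these $i$ is the \textbf{Hemmer--Nakano dimension} of $\cA$. A \textbf{cover} is a $0$-$(A\proj)$ cover.
\end{Def}

\subsection{Split quasi-hereditary algebras}

The algebra $A$ is \textbf{split quasi-hereditary} if it comes with modules $\Delta(\lambda)\in A\m\cap R\proj$, indexed by a finite poset $\Lambda$, such that:
\begin{itemize}
\item $\End_A(\Delta(\lambda))=R$, and $\Hom_A(\Delta(\lambda),\Delta(\mu))=0$ unless $\lambda\leq\mu$;
\item there are a progenerator $\bigoplus_\lambda P(\lambda)$ and surjections $P(\lambda)\to\Delta(\lambda)$ whose kernels are filtered by modules $\Delta(\mu)\otimes_RU$ with $\mu>\lambda$ and $U\in R\proj$.
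\end{itemize}
The class $\FD$ of modules filtered by the $\Delta(\lambda)\otimes_RU$ contains $A$ and is closed under extensions and summands. The algebra $A_S$ is split quasi-hereditary with standard modules $\Delta(\lambda)_S$. For these facts see \cite[Section 4.1]{Ro}.

The filtrations split over $R$, and $\Delta(\lambda)_S\otimes_SU$ is a summand of a power of $\Delta(\lambda)_S$ for $U\in S\proj$. Hence $\FD_S$ is the corresponding class for $A_S$. An \textbf{$i$-faithful cover} is an $i$-$\FD$ cover.

\section{$\cA$-covers under change of ground ring}\label{secmain}

\subsection{An augmented complex}

Choose a resolution $Q_\bullet\to FA$ by modules in $B\proj$. For $M\in A\m$, the \textbf{unit} is the map
\[
\eta_M=\varphi^0_{A,M}\colon M\to\Hom_B(FA,FM),\qquad\eta_M(m)(f)(p)=f(p)m .
\]
Composing it with the inclusion $\Hom_B(FA,FM)\subset\Hom_B(Q_0,FM)$ gives a complex
\[
C(M)\colon\quad0\to M\to\Hom_B(Q_0,FM)\to\Hom_B(Q_1,FM)\to\cdots,
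\]
with $M$ in degree $-1$. Write $H^j(M)$ for its cohomology. By construction,
\begin{equation}\label{cohomology}
H^{-1}(M)=\ker\eta_M,\qquad H^0(M)=\coker\eta_M,\qquad H^j(M)=\Ext_B^j(FA,FM)\quad(j\geq1).
\end{equation}
The functor $M\mapsto C(M)$ is exact, so the $H^j$ come with long exact sequences. If $M\in R\proj$, then every term of $C(M)$ lies in $R\proj$.

The first lemma is a standard dimension shift; compare \cite{APT} and \cite[Propositions 3.0.3 and 3.0.4]{Cr}.

\begin{Lemma}\label{test}
Let $i\geq0$. Then $(A,P)$ is an $i$-$\cA$ cover if and only if $H^j(M)=0$ for all $j\leq i$ and all $M\in\cA$.
\end{Lemma}
\begin{proof}
By \eqref{cohomology}, the vanishing of $H^j(M)$ for all $j\leq i$ says exactly that $\varphi^j_{A,M}$ is bijective for $0\leq j\leq i$. As $A\in\cA$, the condition is necessary.

Assume that it holds and fix $M\in\cA$. We show by induction on $j\leq i$ that $\varphi^j_{X,M}$ is bijective for every $X\in A\m$. For $j=0$, apply the left exact functors $\Hom_A(-,M)$ and $\Hom_B(F-,FM)$ to a presentation $A^s\to A^r\to X\to0$. For $j\geq1$, take an exact sequence $0\to Y\to A^r\to X\to0$. Both $\Ext^j_A(A^r,M)$ and $\Ext^j_B(FA^r,FM)$ vanish. So $\Ext^j_A(X,M)$ is the cokernel of $\Ext_A^{j-1}(A^r,M)\to\Ext_A^{j-1}(Y,M)$, and $\Ext^j_B(FX,FM)$ is the cokernel of the corresponding map over $B$. By induction, $\varphi^{j-1}$ identifies these two maps.
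\end{proof}

Define
\[
h(S)=\sup\{\,i\in\mathbb{Z}\colon H^j(C(M)_S)=0\text{ for all }j\leq i\text{ and }M\in\cA\,\}\in\{-2,-1,0,\dots,+\infty\}.
\]

\begin{Lemma}\label{basechange}
Let $i\geq0$. Then $(A_S,P_S)$ is an $i$-$\cA_S$ cover of $B_S$ if and only if $h(S)\geq i$.
\end{Lemma}
\begin{proof}
The exact complex $Q_\bullet\to FA\to0$ consists of projective $R$-modules, so it splits over $R$. Hence $(Q_\bullet)_S$ is a projective resolution of $F_S(A_S)$ over $B_S$. By \eqref{hom} and the formula for $\eta_M$, the complex $C(M)_S$ is the complex $C(M_S)$ built from this resolution. The vanishing of $H^j$ passes to extensions and summands, hence from the modules $M_S$ to all of $\cA_S$. Now apply Lemma \ref{test} over $S$.
\end{proof}

\subsection{The height one criterion}

\begin{Theorem}\label{main}
Let $R$ be a Noetherian unique factorisation domain with quotient field $K$. Then
\begin{equation}\label{formula}
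h(R)=\min\bigl(\{h(K)\}\cup\{h(R/\pri)+1\colon\height\pri=1\}\bigr).
\end{equation}
In particular, for $i\geq0$, the pair $(A,P)$ is an $(i+1)$-$\cA$ cover of $B$ if and only if
\begin{enumerate}[(i)]
\item $(A_K,P_K)$ is an $(i+1)$-$\cA_K$ cover of $B_K$, and
\item $(A_{R/\pri},P_{R/\pri})$ is an $i$-$\cA_{R/\pri}$ cover of $B_{R/\pri}$ for every prime ideal $\pri$ of height one.
\end{enumerate}
\end{Theorem}
\begin{proof}
Let $M\in\cA$, $C=C(M)$ and $n\in\mathbb{Z}$. Since $K$ is flat, $H^j(C_K)=K\otimes_RH^j(C)$. The terms of $C$ are torsion-free, so each prime element $x$ gives an exact sequence $0\to C\xrightarrow{x}C\to C/xC\to0$, and hence exact sequences
\[
H^{j-1}(C)\to H^{j-1}(C/xC)\to H^j(C)\xrightarrow{\ x\ }H^j(C).
\]
If $H^j(C)=0$ for all $j\leq n$, it follows that $H^j(C_K)=0$ and $H^{j-1}(C/xC)=0$ for all $j\leq n$ and all prime elements $x$.

Conversely, assume the latter conditions and let $j\leq n$. Every prime element acts injectively on $H^j(C)$, and therefore so does every non-zero element of $R$. Thus $H^j(C)$ embeds in $K\otimes_RH^j(C)=0$.

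This proves \eqref{formula}. The last assertion follows by Lemma \ref{basechange}.
\end{proof}

\begin{Remark}
The proof of \cite[Theorem 5.1.1]{Cr} chooses an element of $\mi\setminus\mi^2$ that annihilates a given torsion module, where $\mi$ is the maximal ideal. A torsion module need not have such an annihilator, as $R/(y^2-z^3)$ over $R=\mathbb{C}[y,z]_{(y,z)}$ shows. Factorisation into primes replaces this step.
\end{Remark}

\begin{Remark}\label{flat}
The following observations are used in the remaining sections.
\begin{enumerate}[(a)]
\item We have $h(S)\geq-1$ if and only if the unit is injective on $\cA_S$, that is, if and only if $F_S$ is faithful on $\cA_S$. For a cover, this is what \cite{Cr} calls a $(-1)$-$\cA_S$ cover. So \eqref{formula} extends the criterion to $i=-1$.
\item If $S'$ is an $S$-algebra, then $C(M)_{S'}=S'\otimes_SC(M)_S$. Hence $h(S')$ may be computed with $S$ as the ground ring. If $S'$ is flat over $S$, then $h(S')\geq h(S)$, with equality if $S'$ is faithfully flat.
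\end{enumerate}
\end{Remark}

\section{Quality of a cover at primes of larger height}\label{secheight}

\subsection{Quotient rings and residue fields}

We use the Auslander--Buchsbaum formula \cite[Theorem 19.1]{Ma}: a non-zero finitely generated module $W$ of finite projective dimension over a local ring $R$ satisfies $\pdim W+\depth W=\depth R$.

\begin{Prop}\label{quotient}
If $I$ is an ideal with $\pdim_RR/I\leq d$, then $h(R/I)\geq h(R)-d$. In particular, if $R$ is regular local and $R/\pri$ is Cohen--Macaulay, then $h(R/\pri)\geq h(R)-\height\pri$.
\end{Prop}
\begin{proof}
Let $C=C(M)$ with $M\in\cA$, and let $N\in R\m$ have projective dimension at most $d$. We claim that $H^j(N\otimes_RC)=0$ for $j\leq h(R)-d$. This is clear for $d=0$. For $d>0$, an exact sequence $0\to N'\to R^r\to N\to0$ gives an exact sequence $H^j(C)^r\to H^j(N\otimes_RC)\to H^{j+1}(N'\otimes_RC)$, and the claim follows by induction. In the last case of the statement, $\pdim_RR/\pri=\dim R-\dim R/\pri=\height\pri$.
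\end{proof}

Write $\kappa(\pri)$ for the quotient field of $R/\pri$. The next result is the classical depth formula for complexes, in the line of \cite{PS,Iv}, applied to $C(M)$. We include the proof.

\begin{Theorem}\label{fibres}
For every non-zero commutative Noetherian ring $R$,
\[
h(R)=\min_{\pri\in\Spec R}\bigl(h(\kappa(\pri))+\depth R_\pri\bigr).
\]
\end{Theorem}
\begin{proof}
Take $\pri\in\Spec R$, $M\in\cA$ and an integer $n$ with $-1\leq n\leq h(R)+1$. Put $C=C(M)_{R_\pri}$, $k=\kappa(\pri)$ and $t=\depth R_\pri$. Then $0\to C^{-1}\to\cdots\to C^n$ is a free resolution of $W=\coker(C^{n-1}\to C^n)$. Therefore
\[
H^n(C)=\ker(W\to C^{n+1}),\qquad H^n(C_k)=\ker(W_k\to C_k^{n+1}),\qquad H^{n-r}(C_k)=\Tor^{R_\pri}_r(k,W)\quad(r\geq1).
\]
Since $\pdim W\leq t$, we get $H^j(C_k)=0$ for $j<n-t$. This shows that $h(k)+t\geq h(R)$.

Now suppose that $n=h(R)+1$ is finite. Choose $M$ with $H^n(M)\neq0$, and let $\pri$ be an associated prime of $H^n(M)$. Then $W$ contains $H^n(C)$, so $\depth W=0$ and $\pdim W=t$. If $t>0$, then $H^{n-t}(C_k)=\Tor^{R_\pri}_t(k,W)\neq0$. If $t=0$, then $W\to C^{n+1}$ is a non-injective map of finite free modules over a local ring. Its reduction is then not injective, so $H^n(C_k)\neq0$. In both cases $h(k)+t\leq n-1=h(R)$.
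\end{proof}

\subsection{The Cohen--Macaulay hypothesis cannot be dropped}

Corollary 5.0.8 of \cite{Cr} asserts that an $i$-faithful cover over a regular local ring becomes $(i-\height\pri)$-faithful over $R/\pri$, for every prime $\pri$ with $\height\pri\leq i+1$. Its proof takes the quotients of $R$ by prime ideals to be regular. Here is a counterexample to the assertion.

\begin{Example}\label{example}
Let $k$ be a field and $R=k[x_1,\dots,x_4]_{(x_1,\dots,x_4)}$. Let $A$ be the $R$-algebra of the quiver with arrows $a_1,\dots,a_4\colon1\to2$ and $b\colon2\to1$, subject to the relations $ba_r=x_re_1$. Paths are composed from right to left. The relations do not overlap, so $A$ has the basis $e_1,e_2,b,a_r,a_rb$ with $1\leq r\leq4$. Right multiplication by $b$ embeds $\Delta(1)=Ae_1$ in $Ae_2$, with a quotient $\Delta(2)$ that is free of rank one. This makes $A$ split quasi-hereditary for the order $2<1$. Take $P=Ae_2$ and $\cA=\FD$.

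At a non-maximal prime $\mathfrak{q}$, some $x_r$ is invertible in $\kappa(\mathfrak{q})$, and $e_1=x_r^{-1}be_2a_r$ there. So the Schur functor is an equivalence and $h(\kappa(\mathfrak{q}))=+\infty$.

Over the residue field $k$, the kernel of $\eta_M$ is $\{m\in M\colon e_2A_km=0\}$, which is zero for both standard modules. The algebra $B_k$ is local, with simple module $D=F_k\Delta(2)_k$, and $e_2A_k\simeq B_k\oplus D^4$. So the unit of $\Delta(2)_k$ maps a space of dimension one to a space of dimension five. Hence $h(k)=-1$.

Let $\pri$ be the prime ideal of height two for which $R/\pri$ is the local ring of $k[u^4,u^3v,uv^3,v^4]$ at the origin. This classical domain has dimension two and depth one: the parameters $u^4,v^4$ are not a regular sequence, because $v^4(u^3v)^2=u^4(uv^3)^2$ and $(u^3v)^2\notin(u^4)$. Theorem \ref{fibres}, applied over $R$ and over $R/\pri$, gives
\[
h(R)=-1+4=3,\qquad h(R/\pri)=-1+1=0<h(R)-\height\pri .
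\]
\end{Example}

\section{Applications}\label{secapp}

In this section $A$ is split quasi-hereditary, and $\cA=\FD$ unless we say otherwise.

\subsection{An upper bound for the quality of a cover}

Let $R$ be a field and let $L(\lambda)$ be the simple top of $\Delta(\lambda)$. The set $\Lambda^*=\{\lambda\colon FL(\lambda)\neq0\}$ indexes the simple $B$-modules \cite[Section 6.2]{Gr}. Let $c\leq|\Lambda^*|$ be the largest number of elements in a chain of $\Lambda^*$. Theorem 4.1.1 of \cite{Cr} says that $h(R)\leq c-1$ unless $F$ is an equivalence. We keep its induction along the poset and end it in degree $-1$.

\begin{Theorem}\label{bound}
If $F$ is not an equivalence, then $h(R)\leq c-2$.
\end{Theorem}
\begin{proof}
Let $l(\lambda)$ be the largest number of elements in a chain strictly below $\lambda$. We claim that $H^j(L(\lambda))=0$ for $j\leq h(R)-l(\lambda)$. The kernel $N$ of $\Delta(\lambda)\to L(\lambda)$ has composition factors $L(\mu)$ with $\mu<\lambda$, and these satisfy $l(\mu)\leq l(\lambda)-1$. So the claim follows by induction on $l(\lambda)$ from the exact sequence $H^j(\Delta(\lambda))\to H^j(L(\lambda))\to H^{j+1}(N)$.

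Since $P$ is not a progenerator, we can choose $\mu$ minimal in $\Lambda\setminus\Lambda^*$. Then $l(\mu)\leq c$ and $H^{-1}(L(\mu))=L(\mu)\neq0$. By the claim, $h(R)-l(\mu)\leq-2$.
\end{proof}

The algebra $A_k$ of Example \ref{example} attains this bound.

\subsection{Classical Schur algebras}

Let $n\geq d$. The Schur algebra $A=S_{\mathbb{Z}}(n,d)$ is split quasi-hereditary, with the Weyl modules as standard modules. The module $P=(\mathbb{Z}^n)^{\otimes d}$ is projective, and $B=\mathbb{Z}S_d$. Base change gives the corresponding objects over any ring \cite{Gr,CPS}.

We take the case of a field $k$ of characteristic $p$ as known. If $p=0$ or $p>d$, the Schur functor is an equivalence and $h(k)=+\infty$. If $0<p\leq d$, then $h(k)=p-3$ for $\cA=\FD$, and $h(k)=2p-4$ for $\cA=A\proj$; see \cite{HN} and \cite[Sections 3--5]{FK}. For regular local rings, the following result is \cite[Theorems 7.1.4 and 7.1.6]{Cr}.

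\begin{Theorem}\label{schur}
Let $S$ be a Noetherian local domain with residue field $k$, and let $\cA$ be $\FD$ or $A\proj$. Then $h(S)=h(k)$ if $S$ contains a field, and $h(S)=h(k)+1$ otherwise.
\end{Theorem}
\begin{proof}
If $S$ contains a field, then $S$ and $k$ are faithfully flat over the same prime field, and Remark \ref{flat} applies. Otherwise $k$ has characteristic $p>0$ and $S$ is torsion-free over $\mathbb{Z}_{(p)}$ with $pS\neq S$. So $S$ is faithfully flat over $\mathbb{Z}_{(p)}$, and Theorem \ref{main} gives
\[
h(S)=h(\mathbb{Z}_{(p)})=\min\{h(\mathbb{Q}),h(\mathbb{F}_p)+1\}=h(k)+1.\qedhere
\]
\end{proof}

\subsection{Deformations of the BGG category $\mathcal{O}$}\label{secO}

\begin{Prop}\label{rankone}
Let $R$ be a regular local ring with maximal ideal $\mi$ and residue field $k$. Assume that $B_k$ is a local algebra of dimension $|\Lambda|\geq2$, and that each $F\Delta(\lambda)$ has rank one over $R$. Then $(A,P)$ is not $1$-faithful.
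\end{Prop}
\begin{proof}
The algebra $B$ acts on $F\Delta(\lambda)$ through an $R$-algebra homomorphism $\chi_\lambda\colon B\to R$. Together these give a map $B\to R^\Lambda$ between free modules of the same rank. Let $\delta$ be its determinant in some bases. Since $B_k$ is local, all the $\chi_\lambda$ agree modulo $\mi$, so $\delta\in\mi$. Hence $\delta$ lies in a prime ideal $\pri$ of height at most one.

Over $\kappa=\kappa(\pri)$ the $\chi_\lambda$ are linearly dependent. By Dedekind's lemma on the independence of characters, two of them coincide. Thus $F_\kappa$ sends two non-isomorphic standard modules to isomorphic modules, and so $h(\kappa)\leq-1$. By Theorem \ref{fibres}, $h(R)\leq h(\kappa)+\height\pri\leq0$.
\end{proof}

Suppose that $A_k\m$ is an integral block of $\mathcal{O}$ with at least two simple modules, with the Verma modules as standard modules. Suppose also that $P_k$ is the projective cover of the simple Verma module $L$ of this block. Every Verma module of the block contains $L$ exactly once as a composition factor \cite[Section 4.10]{Hu}. So each $F\Delta(\lambda)$ has rank one, and BGG reciprocity gives $\dim B_k=|\Lambda|$. The algebra $B_k$ is local because $P_k$ is indecomposable. By Proposition \ref{rankone}, no such deformation of Soergel's functor is $1$-faithful. Suitable deformations are $0$-faithful, by a theorem of Fiebig \cite{Fi}.

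The covers constructed in \cite[Subsection 7.3]{Cr} from integral blocks are of this kind. Hence the value $s-1$ given for their Hemmer--Nakano dimension in the last theorem of that subsection cannot hold for $s\geq2$. The principal block of $\mathfrak{sl}_3$ with $s=2$ is a counterexample. The proof given there treats a non-integral weight as both dominant and antidominant, but such a weight may still pair integrally with some coroot.

\begin{thebibliography}{RSVV}

\bibitem[APT]{APT} M.~Auslander, M.~I.~Platzeck and G.~Todorov, \emph{Homological theory of idempotent ideals}, Trans. Amer. Math. Soc. 332 (1992), 667--692.

\bibitem[CPS]{CPS} E.~Cline, B.~Parshall and L.~Scott, \emph{Integral and graded quasi-hereditary algebras, I}, J. Algebra 131 (1990), 126--160.

\bibitem[Cr]{Cr} T.~Cruz, \emph{On Noetherian algebras, Schur functors and Hemmer-Nakano dimensions}, arXiv:2208.00291.

\bibitem[FK]{FK} M.~Fang and S.~Koenig, \emph{Schur functors and dominant dimension}, Trans. Amer. Math. Soc. 363 (2011), 1555--1576.

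\bibitem[Fi]{Fi} P.~Fiebig, \emph{The combinatorics of category $\mathcal{O}$ over symmetrizable Kac--Moody algebras}, Transform. Groups 11 (2006), 29--49.

\bibitem[Gr]{Gr} J.~A.~Green, \emph{Polynomial representations of $GL_n$}, Lecture Notes in Math. 830, Springer, 1980.

\bibitem[HN]{HN} D.~J.~Hemmer and D.~K.~Nakano, \emph{Specht filtrations for Hecke algebras of type A}, J. London Math. Soc. (2) 69 (2004), 623--638.

\bibitem[Hu]{Hu} J.~E.~Humphreys, \emph{Representations of semisimple Lie algebras in the BGG category $\mathcal{O}$}, Grad. Stud. Math. 94, Amer. Math. Soc., 2008.

\bibitem[Iv]{Iv} B.~Iversen, \emph{Amplitude inequalities for complexes}, Ann. Sci. \'Ecole Norm. Sup. (4) 10 (1977), 547--558.

\bibitem[LNX]{LNX} C.-J.~Lai, D.~K.~Nakano and Z.~Xiang, \emph{Quantum wreath products and Schur--Weyl duality III}, arXiv:2611.37580.

\bibitem[Lo]{Lo} I.~Losev, \emph{Proof of Varagnolo-Vasserot conjecture on cyclotomic categories $\mathcal{O}$}, arXiv:1305.4894.

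\bibitem[Ma]{Ma} H.~Matsumura, \emph{Commutative ring theory}, Cambridge University Press, 1986.

\bibitem[PS]{PS} C.~Peskine and L.~Szpiro, \emph{Dimension projective finie et cohomologie locale}, Publ. Math. IH\'ES 42 (1973), 47--119.

\bibitem[Ro]{Ro} R.~Rouquier, \emph{$q$-Schur algebras and complex reflection groups}, Mosc. Math. J. 8 (2008), 119--158.

\bibitem[RSVV]{RSVV} R.~Rouquier, P.~Shan, M.~Varagnolo and E.~Vasserot, \emph{Categorifications and cyclotomic rational double affine Hecke algebras}, arXiv:1305.4456.

\end{thebibliography}

\end{document}
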